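\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\vv}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Stochastic Generalized Porous Media Equations with Degenerate Noise: Exponential Ergodicity and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

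\begin{document}
\maketitle

\begin{abstract}
Da Prato, R\"ockner, Rozovskii and Wang proved that stochastic porous media equations with exponent $r>1$ approach equilibrium at the rate $t^{-1/(r-1)}$. We show that a single positive direction in the noise makes the rate exponential, on smooth domains of any dimension and also in the presence of a linear source. For the classical equation, every non-zero noise gives the rate $o(t^{-1/(r-1)})$. In dimension one, every non-zero trace-class noise gives an exponential rate. In higher dimensions this fails even on a ball, and on general domains the bound $o(t^{-1/(r-1)})$ is optimal.
\end{abstract}

\section{Main Results}

Fix $r>1$ and put $p:=(r+1)/r$. Let $(E,\mathscr M,\m)$ be a separable probability space, and write $\|\cdot\|_s$ for the norm of $L^s=L^s(\m)$. Let $L$ be a self-adjoint Dirichlet operator on $L^2$, so that $\e^{tL}$ is sub-Markovian. We suppose that $L$ has an orthonormal basis of eigenfunctions $e_i\in L^{r+1}$,
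\[
 Le_i=-\lambda_ie_i,\qquad 0<\lambda_1\le\lambda_2\le\cdots\to\infty .
\]
The main example is the Dirichlet Laplacian on a bounded open set $D\subset\R^d$ with normalized Lebesgue measure. Let $(\sE,H^1)$ be the Dirichlet form of $L$, and let $H\supset L^2$ be the dual of $H^1$. The Green operator $G:=(-L)^{-1}$ maps $H$ isometrically onto $H^1$, and $\langle x,y\rangle_H=\m(xGy)$ for $x\in L^2$, $y\in H$.

We study the equation
\begin{equation}\label{eq}
 \dd X_t=\big(L\Psi(X_t)+\beta X_t\big)\dd t+Q\,\dd W_t .
\end{equation}
Here $\beta\ge0$, $W$ is a cylindrical Brownian motion on $L^2$, and $Q:L^2\to H$ is Hilbert--Schmidt, with $q:=\|Q\|_{HS}^2$. The function $\Psi$ is continuous and, for some $c,\eta>0$ and all $s,t\in\R$,
\begin{equation}\label{psi}
 |\Psi(s)|\le c(1+|s|^r),\qquad (s-t)(\Psi(s)-\Psi(t))\ge\eta|s-t|^{r+1}.
\end{equation}

\begin{defn}
A solution of \eqref{eq} is a continuous adapted $H$-valued process which belongs to $L^{r+1}([0,T]\times\Omega\times E)$ for every $T$ and a.s.\ satisfies, in $L^p$,
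\begin{equation}\label{dual}
 GX_t=GX_0+\int_0^t\big(\beta GX_s-\Psi(X_s)\big)\dd s+GQW_t,\qquad t\ge0 .
\end{equation}
\end{defn}

This is the notion of solution of \cite{DRRW,KR}, written after applying $G$. By these papers, for each $x\in H$ there is a unique solution $X(x)$ starting at $x$, and the solutions define a Feller semigroup $P_t$. Given an invariant probability measure $\mu$, put
\begin{align*}
 \sS(t)&:=\sup_{x,y\in H}\big(\EE\|X_t(x)-X_t(y)\|_H^2\big)^{1/2},\\
 \sW(t)&:=\sup_{x\in H}\ \sup_{\mathrm{Lip}(F)\le1}|P_tF(x)-\mu(F)|\ \le\ \sS(t).
\end{align*}
For $\beta=0$, the main theorem of Da Prato, R\"ockner, Rozovskii and Wang \cite[Theorem 1.3]{DRRW} gives a unique $\mu$ and the pathwise bound
\begin{equation}\label{old}
 \|X_t(x)-X_t(y)\|_H\le\big((r-1)\eta\lambda_1^{(r+1)/2}t\big)^{-1/(r-1)} .
\end{equation}
The same bound follows for $\sS$ and $\sW$. This rate is attained when $Q=0$. That theorem gives an exponential rate when $\Psi'\ge\sigma>\beta/\lambda_1$, which excludes the classical case $\Psi(s)=|s|^{r-1}s$.

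Later, Liu \cite{L} and Wang \cite{W15}, building on \cite{W07}, proved exponential convergence in total variation. They use a non-degeneracy condition which requires the range of $Q$ to contain all of $L^{r+1}$; the model case is space-time white noise on an interval. For $\beta=1$, $L=\Delta$ and $d\le4$, Flandoli, Gess and Scheutzow \cite{FGS} proved synchronization in probability, without a rate and assuming that $P_t$ is mixing. The rate $t^{-1/(r-1)}$ was extended to multiplicative noise in \cite{DGT}; see \cite{BT} for the related $p$-Laplace equation. To our knowledge, \eqref{old} has remained the best rate for degenerate additive noise.

Our first result needs only one element of the range of $Q$. By Lemma \ref{ground} below we can fix $V\in H^1$ with
\[
 -LV=V^{1/r}=:U,\qquad V>0\quad\m\text{-a.e.}
\]
Consider the condition
\begin{equation}\label{N}
 GQf\ge\kappa V\quad\text{for some $\kappa>0$ and some $f$ with $\|f\|_2=1$.}
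\end{equation}
Since $U\in L^{r+1}$ and $GU=V$, it is implied by the non-degeneracy condition above.

\begin{thm}\label{T1}
Assume \eqref{psi} and \eqref{N}, and let $\beta\ge0$ be arbitrary.
\begin{enumerate}[(1)]
\item $P_t$ has a unique invariant probability measure. There are $C,\gamma>0$ such that for all $t\ge1$ and $x,y\in H$,
\begin{gather}
 \EE\big|GX_t(x)-GX_t(y)\big|\le C\e^{-\gamma t}\,V\quad\m\text{-a.e.},\label{point}\\
 \sW(t)\le\sS(t)\le C\e^{-\gamma t}.\label{expo}
\end{gather}
\item If $\beta=0$, then with $C_r,c_r>0$ depending only on $r$,
\[
 \sS(t)\le C_r\big(\eta\lambda_1^{(r+1)/2}t\big)^{-1/(r-1)}
 \exp\big(-c_r(\eta\kappa^{r-1})^{2/(r+1)}\,t\big),\qquad t>0 .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
Let $L=\Delta$ on a smooth bounded connected domain in $\R^d$, $d\ge1$, and assume \eqref{psi}. Then \eqref{N}, and hence Theorem \ref{T1}, holds if the range of $Q$ contains a function $0\le g\in L^2$, $g\ne0$. It also holds if such a $g$ is an $L^s$-limit of elements of the range for some $s>d$, $s\ge2$.
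\end{cor}

Thus one Brownian motion acting in an arbitrarily small ball is enough. So is any diagonal noise $Qe_i=q_ie_i$ with $q_1\ne0$. It is natural to ask whether $Q\ne0$ alone is enough. The next two theorems address this question.

\begin{thm}\label{T2}
Let $L=\Delta$ on a bounded connected open set $D\subset\R^d$. Let $\Psi(s)=|s|^{r-1}s$, $\beta=0$ and $Q\ne0$.
\begin{enumerate}[(1)]
\item We have $\sS(t)=o(t^{-1/(r-1)})$ as $t\to\infty$. Thus the rate in \eqref{old} is attained only when $Q=0$.
\item If $d=1$ and $Q$ is Hilbert--Schmidt on $L^2$, then \eqref{expo} holds.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Let $\Psi(s)=|s|^{r-1}s$, $\beta=0$ and $QW_t=gB_t$, where $B$ is a real Brownian motion.
\begin{enumerate}[(1)]
\item If $0\le g\in L^{r+1}$, then \eqref{N} is necessary and sufficient for \eqref{point}.
\item Let $L=\Delta$ on the unit ball of $\R^d$, $d\ge2$, and let $g(\xi)=\mathrm{Im}(\xi_1+\mathrm i\xi_2)^k$ with an integer $k>k_*:=2r/(r-1)$. Then for some $c>0$ and all large $t$,
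\[
 \sW(t)\ge c\,t^{-\frac1{r-1}-\alpha_k},\qquad
 \alpha_k:=\frac{r+1}{2(r-1)}\cdot\frac{k_*+d/2}{k-k_*}.
\]
\item Let $d\ge2$ and $0<\vv(t)\to0$ as $t\to\infty$. There are a bounded connected open set $D\subset\R^d$ and $0\le g\in C_c^\infty(D)$, $g\ne0$, such that for $L=\Delta$ we have $\sW(t)\ge\vv(t)\,t^{-1/(r-1)}$ for all large $t$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(1)]
\item Since $\alpha_k\to0$, even on a ball no power better than $t^{-1/(r-1)}$ holds for all smooth non-zero noises. On general domains Theorem \ref{T2}(1) cannot be improved at all.

\item Let $\Psi(s)=|s|^{r-1}s$ and $\beta=0$. If $X$ solves \eqref{eq}, then $aX_{a^{r-1}t}$ solves it with $a^{(r+1)/2}Q$ and a rescaled Brownian motion. Hence the power $\kappa^{2(r-1)/(r+1)}$ in Theorem \ref{T1}(2) is the exact dependence on the strength of the noise. The same power appears in \cite{W15} for white noise.

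\item The proof of Theorem \ref{T1} uses the order $Gx\le Gy$, which was applied to stochastic porous media equations in \cite{FGS}, and the separable solutions of Aronson and Peletier \cite{AP}. Deducing exponential mixing from a positive probability of ordering two copies goes back to Dubins and Freedman \cite{DF}. This idea was developed for reaction-diffusion equations by Butkovsky and Scheutzow \cite{BS}. The change of measure is in the spirit of \cite{W07,W15}, but we only order the two copies and do not make them meet.

\item The framework of \cite{DRRW} also allows certain non-linear reaction terms and operators which are not Dirichlet; we do not treat these. If $d=1$ and the noise is neither trace-class nor satisfies \eqref{N}, we obtain only Theorem \ref{T2}(1). For $d\ge2$ we do not characterize the noises for which \eqref{expo} holds.
\end{enumerate}
\end{rem}

\section{Some preliminaries}

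Constants $c,C>0$ may change from line to line. The embeddings $H^1\subset L^2\subset H$ are compact, and $G$ preserves positivity. The space $H^1$ is a lattice, with
\[
 \sE(|v|,|v|)\le\sE(v,v),\qquad \sE(v^+,v^+)\le\sE(v,v^+).
\]

We use the It\^o formula of \cite[Theorem I.3.2]{KR} in the following form. Suppose $Z\in L^{r+1}([0,T]\times\Omega\times E)$ is a continuous adapted $H$-valued process and $\dd\,GZ_t=h_t\dd t+G\tilde Q\dd W_t$. Here $h\in L^p([0,T]\times\Omega\times E)$ is progressively measurable and $\tilde Q:L^2\to H$ is Hilbert--Schmidt. Then
\begin{equation}\label{ito}
 \dd\|Z_t\|_H^2=\big(2\m(h_tZ_t)+\|\tilde Q\|_{HS}^2\big)\dd t+2\langle Z_t,\tilde Q\dd W_t\rangle_H .
\end{equation}
In particular, $w=X(x)-X(y)$ satisfies
\begin{equation}\label{diff}
 \frac{\dd}{\dd t}\|w_t\|_H^2=2\beta\|w_t\|_H^2-2\Gamma(X_t(x),X_t(y)),
\end{equation}
where $\Gamma(x,y):=\m\big((\Psi(x)-\Psi(y))(x-y)\big)\ge\eta\|x-y\|_{r+1}^{r+1}$.

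Write $x\preceq y$ if $Gx\le Gy$, and let $\sC:=\{x\in H:x\preceq0\}$. This is a closed convex cone. Distances to $\sC$ are taken in $H$.

\begin{lem}\label{ground}
There is $V\in H^1$ with $V>0$ a.e.\ and $-LV=V^{1/r}$. For any such $V$, the function $U=V^{1/r}$ lies in $L^{r+1}$, and
\begin{equation}\label{dense}
 \lim_{n\to\infty}\dist(x-nU,\sC)=0,\qquad x\in H .
\end{equation}
\end{lem}

\begin{proof}
Since $p<2$, the functional $J(v)=\frac12\sE(v,v)-\frac1p\|v\|_p^p$ has a minimizer $V$ on $H^1$. Replacing it by $|V|$, we may take $V\ge0$. The Euler equation is $-LV=V^{1/r}$. Suppose $A=\{V=0\}$ has positive measure, and choose $v=|e_i|$ with $\m(1_Av^p)>0$. The Euler equation and the convexity of $s^p$ give
\[
 J(V+\vv v)-J(V)\le\frac{\vv^2}2\sE(v,v)-\frac{\vv^p}p\m(1_Av^p).
\]
This is negative for small $\vv$, a contradiction. So $V>0$ a.e. Also $U\in L^{2r}\subset L^{r+1}$.

The sets $\sC+nU$ increase with $n$, and their union is a convex cone. If this cone were not dense, there would be $\rho\ne0$ with $\langle\rho,z\rangle_H\le0$ for all $z$ in it. Taking $z=-h$ with $0\le h\in L^2$ gives $G\rho\ge0$. Taking $z=U$ gives $\m(UG\rho)\le0$. Hence $\rho=0$, a contradiction. This proves \eqref{dense}.
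\end{proof}

The following maximum principle needs no regularity beyond that of a solution. Its first step is the Lewy--Stampacchia inequality for the obstacle problem, whose proof we include.

\begin{lem}\label{max}
Let $w\in C([0,T];H)\cap L^{r+1}([0,T]\times E)$ satisfy $Gw_t=Gw_0+\int_0^th_s\dd s$ with $h\in L^p([0,T]\times E)$.
\begin{enumerate}[(1)]
\item If $h\le0$ a.e.\ on $\{w>0\}$, then $\dist(w_t,\sC)$ is non-increasing.
\item If $hw\le0$ a.e.\ and $0\le w_0\in L^2$, then $w_t\ge0$ whenever $w_t\in L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the nearest point projection of $H$ onto $\sC$, and put $\hat x:=x-\Pi x$. The map $x\mapsto\hat x$ is $1$-Lipschitz and is the gradient of $\frac12\dist(\cdot,\sC)^2$. Moreover $\|x\|_H^2=\|\hat x\|_H^2+\|\Pi x\|_H^2$. We claim that
\begin{equation}\label{LS}
 0\le\hat x\le x^+,\qquad x\in L^2 .
\end{equation}
Let $\rho$ minimize $\|x-\rho\|_H$ over the compact convex set $\{0\le\rho\le x^+\}$, and let $v=G(x-\rho)$. Then $\m(v(\rho'-\rho))\le0$ for all $\rho'$ in this set. The choice $\rho'=x^+1_{\{v>0\}}$ gives $\m(v^+(x^+-\rho))=\m(v^-\rho)=0$. Therefore
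\[
 \sE(v^+,v^+)\le\sE(v,v^+)=\m((x-\rho)v^+)\le0 .
\]
So $x-\rho\in\sC$ and $\langle\rho,x-\rho\rangle_H=0$. Also $\langle\rho,z\rangle_H\le0$ for all $z\in\sC$. Thus $x-\rho=\Pi x$, which proves \eqref{LS}.

Let $w^\vv,h^\vv$ be mollifications in time. For $0<s<t<T$ and small $\vv$, the chain rule gives
\[
 \|\widehat{w^\vv_t}\|_H^2-\|\widehat{w^\vv_s}\|_H^2=2\int_s^t\m\big(h^\vv_\tau\,\widehat{w^\vv_\tau}\big)\dd\tau .
\]
On $[s,t]$ we have $\widehat{w^\vv}\to\hat w$ uniformly in $H$. By \eqref{LS} this convergence also holds weakly in $L^{r+1}([s,t]\times E)$. Since $h^\vv\to h$ strongly in $L^p$, the identity holds without $\vv$. Together with \eqref{LS} it gives (1).

Subtracting this identity from \eqref{ito}, we get $\frac{\dd}{\dd t}\|\Pi w_t\|_H^2=2\m(h_t\Pi w_t)$. By \eqref{LS}, $\Pi w$ lies between $0$ and $w$, so in case (2) this derivative is non-positive. For $x\in L^2$, $\Pi x=0$ is equivalent to $x\ge0$. This gives (2).
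\end{proof}

\begin{lem}\label{barrier}
Assume \eqref{psi} and \eqref{N}, and let $a\ge0$. Let $X=X(x)$, and let $Y$ be the solution starting at $y$ with $W_t$ replaced by $W_t+atf$. If $\phi\ge0$ is Lipschitz and $\phi'\ge\beta\phi-\eta\phi^r-\kappa a$ a.e., then a.s.
\[
 \dist\big(X_t-Y_t-\phi(t)U,\sC\big)\le\e^{\beta t}\dist\big(x-y-\phi(0)U,\sC\big),\qquad t\ge0 .
\]
\end{lem}

\begin{proof}
Let $w_t=\e^{-\beta t}(X_t-Y_t-\phi(t)U)$. The noise cancels in \eqref{dual}, so
\[
 \e^{\beta t}\partial_tGw=-(\Psi(X)-\Psi(Y))-aGQf+(\beta\phi-\phi')V .
\]
On $\{w>0\}$ we have $X-Y>\phi U\ge0$, and hence $\Psi(X)-\Psi(Y)\ge\eta\phi^rV$. So $\partial_tGw\le0$ there, and Lemma \ref{max}(1) applies to almost every path.
\end{proof}

\section{Proof of the exponential estimates}

\paragraph{a)} Comparison of solutions.
Lemma \ref{barrier} with $a=0$ and $\phi=0$ shows that $x\preceq y$ implies $X_t(x)\preceq X_t(y)$. Next take $a=0$, and let $\phi_n$ solve $\phi_n'=\beta\phi_n-\eta\phi_n^r$ with $\phi_n(0)=n$. Letting $n\to\infty$ and using \eqref{dense}, we obtain for all $x,y\in H$
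\begin{equation}\label{univ}
 \begin{gathered}
 |GX_t(x)-GX_t(y)|\le\phi_\infty(t)V,\\
 \phi_\infty(t):=\Big((r-1)\eta\int_0^t\e^{-(r-1)\beta s}\dd s\Big)^{-1/(r-1)} .
 \end{gathered}
\end{equation}

Now choose $a,T>0$ such that $\eta s^r-\beta s+\kappa a>0$ on $[0,\infty)$ and
\begin{equation}\label{time}
 \int_0^\infty\frac{\dd s}{\eta s^r-\beta s+\kappa a}\le T .
\end{equation}
For $\beta>0$ we take $T=1$ and $a$ large. For $\beta=0$ the integral equals $I_r\eta^{-1/r}(\kappa a)^{-(r-1)/r}$, where $I_r=\int_0^\infty(1+s^r)^{-1}\dd s$, and we take
\begin{equation}\label{T}
 T=I_r^{2r/(r+1)}(\eta\kappa^{r-1})^{-2/(r+1)},\qquad a=T^{-1/2}.
\end{equation}
Let $\phi_n$ start at $n$, solve $\phi_n'=\beta\phi_n-\eta\phi_n^r-\kappa a$ until it reaches $0$, and vanish afterwards. By \eqref{time}, $\phi_n(T)=0$ for every $n$. With $Y$ as in Lemma \ref{barrier}, that lemma and \eqref{dense} give
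\begin{equation}\label{swap}
 X_T(x)\preceq Y_T\quad\text{a.s., for all }x,y\in H .
\end{equation}

\paragraph{b)} Proof of \eqref{point}.
By the Cameron--Martin formula, the laws of $(W_t)_{t\le T}$ and $(W_t+atf)_{t\le T}$ are at total variation distance
\[
 \vartheta:=P\big(|N|\le a\sqrt T/2\big)<1,
\]
where $N$ is standard normal. In the case \eqref{T} we have $\vartheta<1/2$. Let $F$ be bounded, Borel and increasing for $\preceq$, and write $\osc F=\sup F-\inf F$. By \eqref{swap},
\[
 P_TF(x)\le\EE F(Y_T)\le P_TF(y)+\vartheta\osc F .
\]
Since $P_TF$ is again increasing, $\osc P_{nT}F\le\vartheta^n\osc F$.

For $0\le h\in L^\infty$ put $F_h(x)=\m(hGx)$. By a), $P_sF_h$ is increasing and $\osc P_sF_h\le\phi_\infty(s)\m(hV)$. Taking $n=\lfloor t/(2T)\rfloor$ and $s=t-nT\ge t/2$, we get
\[
 \osc P_tF_h\le\vartheta^{\lfloor t/(2T)\rfloor}\phi_\infty(t/2)\,\m(hV).
\]
Given $x,y$, define $\overline x,\underline x\in H$ by $G\overline x=Gx\vee Gy$ and $G\underline x=Gx\wedge Gy$. Then
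\[
 |GX_t(x)-GX_t(y)|\le GX_t(\overline x)-GX_t(\underline x).
\]
Since $h$ is arbitrary, it follows that
\begin{equation}\label{point2}
 \EE|GX_t(x)-GX_t(y)|\le\vartheta^{\lfloor t/(2T)\rfloor}\phi_\infty(t/2)\,V .
\end{equation}
This proves \eqref{point}.

\paragraph{c)} Passage to the norm of $H$.
Let $w=X(x)-X(y)$ and $0<\tau<t$. On $[t-\tau,t]$ put $z_s=\e^{-\beta(s-t+\tau)}w_s$ and $b_s=\|z_s\|_H^2$. H\"older's inequality gives $b_s\le\|z_s\|_{r+1}\|Gw_s\|_p$. Hence, by \eqref{diff}, if $b_t>0$ then
\[
 b_s'\le-2\eta\|z_s\|_{r+1}^{r+1}\le-2\eta\, b_s^{r+1}\big(\|Gw_s\|_p^p\big)^{-r}.
\]
Integrating $(b^{-r})'$ and applying Jensen's inequality, we obtain
\begin{equation}\label{smooth}
 \|w_t\|_H^2\le\e^{2\beta\tau}(2\eta r\tau)^{-1/r}\,\frac1\tau\int_{t-\tau}^t\|Gw_s\|_p^p\,\dd s .
\end{equation}
This is trivial if $b_t=0$. By \eqref{univ} and \eqref{point2},
\[
 \EE\|Gw_s\|_p^p\le\vartheta^{\lfloor s/(2T)\rfloor}\phi_\infty(s/2)^p\,\m(V^p).
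\]
The choice $\tau=1/2$ in \eqref{smooth} gives the bound on $\sS$ in \eqref{expo}. For $\beta=0$, the choice $\tau=t/2$ gives
\[
 \sS(t)^2\le C_r\,\m(V^p)\,(\eta t)^{-2/(r-1)}\,2^{-t/(4T)},
\]
because $\frac1r+\frac p{r-1}=\frac2{r-1}$. Finally,
\[
 \m(V^p)=\|U\|_H^2=\|U\|_{r+1}^{r+1}\ge\lambda_1^{(r+1)/2}\|U\|_H^{r+1},
\]
so $\m(V^p)\le\lambda_1^{-(r+1)/(r-1)}$. With \eqref{T} this proves Theorem \ref{T1}(2).

By \eqref{ito}, \eqref{psi} and Young's inequality, $\EE\int_0^t\|X_s(0)\|_{r+1}^{r+1}\dd s\le Ct$. As in \cite{DRRW}, the Krylov--Bogoliubov argument then gives an invariant probability measure $\mu$ with $\mu(\|\cdot\|_{r+1}^{r+1})<\infty$. It is unique because $\sS(t)\to0$. This completes the proof of Theorem \ref{T1}.

\paragraph{d)} Proof of Corollary \ref{C1}.
Let $\varrho$ be the distance to $\partial D$. For $s>d$, the operator $G$ is bounded from $L^s$ to $C^1(\overline D)$. An elliptic bootstrap gives $V\in C^1(\overline D)$, so $V\le C\varrho$. By Hopf's lemma, $Gg\ge G(g\wedge1)\ge c\varrho$. If $Qf=g$, or if $\|Qf-g\|_s$ is small enough, then $GQf\ge c\varrho/2$. Normalizing $f$ gives \eqref{N}.\qed

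\section{Proof of the results for arbitrary noise}

In this section the assumptions of Theorem \ref{T2} are in force. By homogeneity, for each $\alpha>1$ and $s\ne t$,
\begin{equation}\label{elem}
 c\le\frac{|s|^{\alpha-1}s-|t|^{\alpha-1}t}{(s-t)\big(|t|^{\alpha-1}+|s-t|^{\alpha-1}\big)}\le C .
\end{equation}
Both parts of the theorem are proved by contradiction. Slow convergence will produce a linear functional which vanishes on the integrated drift. The next lemma restricts such functionals. Its first step is the known argument by monotonicity of the Rayleigh quotient; see \cite{BB}.

\begin{lem}\label{rigid}
There is $U_*\in L^{r+1}\setminus\{0\}$ with $\Psi(U_*)=GU_*$ and the following property. Let $\mathbb K$ be $H$ or $L^2$, and suppose that $Q:L^2\to\mathbb K$ is Hilbert--Schmidt. Let $y\in\mathbb K$, and let $\ell$ be a continuous linear functional on $\mathbb K$ such that
\begin{equation}\label{blind}
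 \ell\big(X_t(y)-y-QW_t\big)=0\qquad\dd t\times P\text{-a.e.}
\end{equation}
Then $\ell(U_*)=0$.
\end{lem}

\begin{proof}
Choose $f\in L^2$ with $g:=Qf\ne0$. The solution of $u'=L\Psi(u)+g$, $u_0=0$, is not identically zero. So for some $t_0>0$ the solution of
\[
 u'=L\Psi(u)+1_{[0,t_0]}\,g,\qquad u_0=0,
\]
has $u_{t_0}\ne0$.

After time $t_0$, $u$ is the gradient flow in $H$ of the convex lower semicontinuous functional $\|\cdot\|_{r+1}^{r+1}/(r+1)$, whose subdifferential is $-L\Psi$. Put $a=\|u\|_H^2$ and $b=\|u\|_{r+1}^{r+1}$. By \cite[Th\'eor\`eme 3.2]{Br}, $u$ and $b$ are locally Lipschitz on $(t_0,\infty)$, and a.e.
\[
 \Psi(u)\in H^1,\qquad a'=-2b,\qquad b'=-(r+1)\|u'\|_H^2 .
\]
As long as $u\ne0$, put $\bar u=u/\sqrt a$ and $R=b/a^{(r+1)/2}\ge\lambda_1^{(r+1)/2}$. Then
\begin{align*}
 (\log R)'&=-(r+1)\frac ba\Big(\frac{a\|u'\|_H^2}{b^2}-1\Big)\\
 &=\frac{r+1}2(\log a)'\,\big\|\bar u+R^{-1}L\Psi(\bar u)\big\|_H^2\le0 .
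\end{align*}
Since $a'=-2Ra^{(r+1)/2}$, the function $a$ never vanishes, and $a,b\to0$. Also $R\downarrow R_\infty>0$.

As $\log R$ converges and $\log a\to-\infty$, there are $t_n\to\infty$ along which $\Psi(\bar u)-RG\bar u\to0$ in $H^1$. The $\bar u_{t_n}$ are bounded in $L^{r+1}$, so we may assume that they converge in $H$ to some $v$ with $\|v\|_H=1$. Then $\Psi(\bar u_{t_n})\to R_\infty Gv$ in $L^2$. Hence $\bar u_{t_n}\to v$ in $L^{2r}$ and $\Psi(v)=R_\infty Gv$. We set $U_*:=R_\infty^{-1/(r-1)}v$.

Now assume \eqref{blind}. For $M>0$ put $\vv=M^{-(r+1)/2}$. The process $M^{-1}X_{M^{1-r}t}(y)$ solves \eqref{eq} with $\vv Q$ and a rescaled Brownian motion. So \eqref{blind} also holds for $(y/M,\vv Q)$. Null sets are preserved when $W_t$ is shifted by $\vv^{-1}(t\wedge t_0)f$. Therefore the solution of
\[
 \dd Z_t=\big(L\Psi(Z_t)+1_{[0,t_0]}\,g\big)\dd t+\vv Q\dd W_t,\qquad Z_0=y/M,
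\]
satisfies $\ell(Z_t-y/M-\vv QW_t)=(t\wedge t_0)\ell(g)$ a.e. By \eqref{ito},
\[
 2\eta\,\EE\int_0^T\|Z_t-u_t\|_{r+1}^{r+1}\dd t\le M^{-2}\|y\|_H^2+\vv^2qT\to0\qquad(M\to\infty).
\]
Thus $\ell(u_t)=t_0\ell(g)$ for a.e.\ $t>t_0$. This holds for all $t>t_0$, because $u$ is weakly continuous in $L^{r+1}$ there. Since $b\to0$, the constant is $0$. So $\ell(\bar u_{t_n})=0$, and $\ell(U_*)=0$.
\end{proof}

The function $V_*:=GU_*\in H^1_0(D)$ is a non-zero solution of $-\Delta V_*=|V_*|^{p-2}V_*$. If $d=1$, then $\frac12(V_*')^2+\frac1p|V_*|^p$ is a positive constant, so
\begin{equation}\label{simple}
 V_*^2+(V_*')^2>0\quad\text{on }\overline D .
\end{equation}
If $d\ge2$, we use a theorem of Soave and Terracini \cite[Theorems 1.2 and 1.7]{ST}: for $1<p<2$, the zero set of a non-zero $H^1_{\rm loc}$ solution of this equation on a connected open set has Hausdorff dimension at most $d-1$. In all dimensions, therefore,
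\begin{equation}\label{ucp}
 V_*\ne0\quad\m\text{-a.e.}
\end{equation}

\paragraph{a)} Proof of Theorem \ref{T2}(1).
Suppose the assertion fails. Then there are $t_n\to\infty$ and $x_n'\in H$ such that $w=X(x_n')-X(0)$ satisfies
\[
 \EE\|w_{2t_n}\|_H^2\ge c\vv_n^2,\qquad\vv_n:=t_n^{-1/(r-1)}.
\]
Let $s$ be uniform on $[t_n,2t_n]$ and independent of $W$. The norm $\|w_t\|_H$ is non-increasing, and by \eqref{old} it is at most $C\vv_n$ for $t\ge t_n$. So $\|w_s\|_H\ge c\vv_n$ with probability bounded away from $0$.

By \eqref{diff},
\[
 \int_{t_n}^\infty\Gamma(X_t(x_n'),X_t(0))\,\dd t\le C\vv_n^2=Ct_n\vv_n^{r+1}.
\]
Put $\sD(x,y):=\EE\int_0^\infty\e^{-t}\Gamma(X_t(x),X_t(y))\dd t$. The last bound and the Markov property show that $\|w_s\|_{r+1}^{r+1}$ and $\sD(X_s(x_n'),X_s(0))$ have mean at most $C\vv_n^{r+1}$. By \eqref{ito}, $\|X_s(0)\|_{r+1}^{r+1}$ has mean at most $q$. Markov's inequality now provides deterministic $x_n,y_n$ with
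\begin{gather*}
 \|x_n-y_n\|_H\ge c\vv_n,\qquad\|x_n-y_n\|_{r+1}\le C\vv_n,\\
 \|y_n\|_{r+1}\le C,\qquad\sD(x_n,y_n)\le C\vv_n^{r+1}.
\end{gather*}
Along a subsequence, $y_n\to y$ and $(x_n-y_n)/\vv_n\to z$ in $H$, where $0\ne z\in L^{r+1}$.

Put $Y^n=X(y_n)$, $Y=X(y)$, $z^n=(X(x_n)-Y^n)/\vv_n$ and $\mathbf M=\e^{-t}\dd t\times P\times\m$. By \eqref{diff}, $Y^n\to Y$ in $L^{r+1}(\mathbf M)$. The bound on $\sD$ and \eqref{elem} give
\[
 \mathbf M(|z^n|^{r+1})\le C,\qquad\mathbf M\big(|Y^n|^{r-1}|z^n|^2\big)\le C\vv_n^{r-1}.
\]
By the Cauchy--Schwarz inequality, $|Y^n|^{r-1}z^n\to0$ in $L^1(\mathbf M)$. Moreover,
\[
 |\partial_tGz^n|\le C\big(|Y^n|^{r-1}|z^n|+\vv_n^{r-1}|z^n|^r\big)\to0\quad\text{in }L^1(\mathbf M).
\]
Hence $Gz^n\to Gz$ in $L^1(\mathbf M)$. So $z^n$ converges weakly in $L^{r+1}(\mathbf M)$ to the function $z$, which does not depend on $(t,\omega)$. Since $|Y^n|^{r-1}\to|Y|^{r-1}$ in $L^p(\mathbf M)$, we conclude that $|Y|^{r-1}z=0$.

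Thus $\Psi(Y)$ vanishes a.e.\ on the deterministic set $A=\{z\ne0\}$, which has positive measure. By \eqref{dual}, the functional $\ell(x)=\m(1_A\sgn(V_*)\,Gx)$ satisfies \eqref{blind} with $\mathbb K=H$. Lemma \ref{rigid} gives $\m(1_A|V_*|)=0$, contradicting \eqref{ucp}.

\paragraph{b)} Estimates in dimension one.
For the rest of this section $Q$ is Hilbert--Schmidt on $L^2$ and, after scaling, $D=(0,1)$. Put
\[
 K(x):=\big\|\big(|x|^{(r-1)/2}x\big)'\big\|_2^2\quad\text{if }|x|^{(r-1)/2}x\in H_0^1,
\]
and $K(x):=\infty$ otherwise. Then $\|x\|_\infty^{r+1}\le K(x)$. The sublevel sets of $K$ are compact in $C[0,1]$, so $K$ is lower semicontinuous on $H$. We need the following standard bounds (cf.\ \cite{RW}):
\begin{gather}
 \EE\sup_{t\le T}\|X_t(y)\|_2^2+\EE\int_0^TK(X_t(y))\,\dd t\le C_T(1+\|y\|_2^2),\label{L2a}\\
 \sup_{y\in H}\EE\|X_1(y)\|_2^2<\infty.\label{L2b}
\end{gather}
To prove them, let $S_n$ be the projection onto the span of $e_1,\dots,e_n$. Let $X^{(n)}$ be the corresponding Galerkin approximation of $X=X(y)$. It\^o's formula gives
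\[
 \dd\|X^{(n)}\|_2^2=\Big(\|S_nQ\|_{HS(L^2)}^2-\frac{8r}{(r+1)^2}K(X^{(n)})\Big)\dd t+2\m\big(X^{(n)}Q\dd W\big).
\]
The Burkholder--Davis--Gundy inequality yields \eqref{L2a} for $X^{(n)}$, uniformly in $n$. The function $h=\EE\|X^{(n)}\|_2^2$ satisfies $h'\le C-ch^{(r+1)/2}$, which yields \eqref{L2b} for $X^{(n)}$, uniformly in $n$. By monotonicity of $\Psi$,
\[
 \frac{\dd}{\dd t}\|X^{(n)}-S_nX\|_H^2\le2\|\Psi(X^{(n)})-\Psi(X)\|_p\,\|X-S_nX\|_{r+1}.
\]
The $X^{(n)}$ are bounded in $L^{r+1}([0,T]\times\Omega\times D)$ by \cite[Lemma 2.1]{DRRW}. Also $S_nX\to X$ in this space, by M.~Riesz's theorem on Fourier series. So, along a subsequence, a.s.\ $X^{(n)}_t\to X_t$ in $H$ for all $t\le T$. Fatou's lemma gives \eqref{L2a} and \eqref{L2b}.

\paragraph{c)} Reduction of Theorem \ref{T2}(2) to one contraction step.
Let $x\ge y$ in $L^2$ and $w=X(x)-X(y)$. By Lemma \ref{max}(2) and \eqref{L2a}, $w_t\ge0$ for all $t$. By \eqref{dual}, $Gw_t$ is then pointwise non-increasing in $t$. Hence the two quantities
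\[
 M^0_t:=\int_0^1(1-\xi)w_t\,\dd\xi=(Gw_t)'(0),\qquad M^1_t:=\int_0^1\xi w_t\,\dd\xi=-(Gw_t)'(1)
\]
are non-increasing. Their sum is $\|w_t\|_1$. So both terms of
\[
 \Lambda(w_t):=\|w_t\|_1^2+\|w_t\|_H^2\le2\|w_t\|_1^2
\]
are non-increasing. We claim that for each $R>0$ there is an integer $n\ge1$ such that
\begin{equation}\label{claim}
 \EE\Lambda(w_n)\le(1-1/n)\Lambda(w_0)\quad\text{whenever }x\ge y,\ \|x\|_2,\|y\|_2\le R .
\end{equation}

Assume this for the moment. By \eqref{L2b} we can choose $R$ with $P(\|X_1(x)\|_2>R)\le1/4$ for all $x$. The Markov property gives $\EE\Lambda(w_{n+1})\le(1-\frac1{2n})\Lambda(w_0)$ for all $x\ge y$ in $L^2$, and this can be iterated. Comparing arbitrary $x,y\in L^2$ with $\max(x,y)$, we get
\[
 \EE\|X_t(x)-X_t(y)\|_H^2\le C\e^{-\gamma t}\|x-y\|_1^2 .
\]
Conditioning at time $1$ and using \eqref{L2b} gives \eqref{expo}.

\paragraph{d)} Proof of \eqref{claim}.
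Suppose that for some $R$ and every $n$ a pair $x_n\ge y_n$ violates \eqref{claim}. Put
\[
 Y^n=X(y_n),\quad w^n=X(x_n)-Y^n,\quad\delta=\delta_n=\|w_0^n\|_1>0,\quad z^n=w^n/\delta .
\]
Then $z^n\ge0$, $\|z^n_t\|_1\le1$ and
\begin{equation}\label{little}
 \EE\big(1-\|z^n_n\|_1\big)\le2/n,\qquad\EE\big(\|w_0^n\|_H^2-\|w_n^n\|_H^2\big)\le2\delta^2/n .
\end{equation}
With \eqref{old} this gives $w_0^n\to0$ in $H$, hence weakly in $L^2$. So $\delta\to0$. Along a subsequence, $z_0^n\dd\xi$ converges weakly to a probability measure $\nu$ on $[0,1]$, and $y_n$ converges in $H$ to some $y\in L^2$. Put $Y=X(y)$.

Fix $T$ and write $\mathbf I(h)=\EE\int_0^T\m(h_t)\dd t$. By \eqref{diff}, \eqref{elem} and \eqref{little},
\begin{equation}\label{smallD}
 \mathbf I\big(|Y^n|^{r-1}(w^n)^2+(w^n)^{r+1}\big)=o(\delta^2).
\end{equation}
We shall test $w^n$ against a difference quotient of $GY^n$ whose step is the mass $\delta$. Extend $x$ and $Gx$ to odd $2$-periodic functions, for every $x\in L^2$, and put $\nabla_\delta h=(h(\cdot+\delta)-h)/\delta$. By \eqref{elem} with $\alpha=(r+1)/2$,
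\[
 \m\big(|x|^{r-1}|\nabla_\delta x|^2+\delta^{r-1}|\nabla_\delta x|^{r+1}\big)\le C\big\|\nabla_\delta\big(|x|^{(r-1)/2}x\big)\big\|_2^2\le CK(x).
\]
So, by \eqref{L2a}, the function $b:=1+\|Y^n_t\|_\infty+|\nabla_\delta Y^n_t|$ satisfies
\[
 \mathbf I\big(|Y^n|^{r-1}b^2+\delta^{r-1}b^{r+1}\big)\le C .
\]
H\"older's inequality and \eqref{smallD} then give
\begin{equation}\label{key}
 \mathbf I\big(|Y^n|^{r-1}w^nb+(w^n)^rb+\delta^{r-1}w^nb^r\big)=o(\delta).
\end{equation}
Indeed, the three powers of $\delta$ are $1$, $\frac{2r-(r-1)}{r+1}$ and $r-1+\frac{2-r(r-1)}{r+1}$, and all of them equal $1$.

By \eqref{simple} there are polynomials $\varphi_0,\varphi_1$ with $\varphi_0V_*+\varphi_1V_*'>0$ on $[0,1]$. For $x\in L^2$ define
\[
 Ax=\varphi_0Gx+\varphi_1(Gx)',\qquad A_nx=\varphi_0Gx+\varphi_1\nabla_\delta Gx,\qquad\ell(x)=\nu(Ax).
\]
Then $\ell(U_*)>0$, and
\begin{equation}\label{A}
 \|Ax\|_{C^{1/2}[0,1]}\le C\|x\|_2,\qquad\|A_nx-Ax\|_\infty\le C\sqrt\delta\,\|x\|_2 .
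\end{equation}
Let $F_t=A_nY_t^n$ and $\zeta=\Psi(Y^n+w^n)-\Psi(Y^n)$. We have the product formula
\begin{equation}\label{prod}
 \begin{split}
 \dd\,\m(w^nF)={}&\m\Big(\zeta F''-w^n\big(\varphi_0\Psi(Y^n)+\varphi_1\nabla_\delta\Psi(Y^n)\big)\Big)\dd t\\
 &+F_t(0)\,\dd M_t^0+F_t(1)\,\dd M_t^1+\m\big(w^nA_nQ\dd W\big),
 \end{split}
\end{equation}
where $M^0,M^1$ are formed from $w^n$. To justify it, note that $\|\Psi(Y^n)\|_\infty^p\le K(Y^n)$. So by \eqref{L2a}, equation \eqref{dual} for $Y^n$ holds in $C[0,1]$. Write
\[
 F=G(-F'')+(1-\xi)F(0)+\xi F(1).
\]
Apply the polarization of \eqref{ito} to $\langle w^n,-F''\rangle_H$, and the scalar product rule to $F(0)M^0$ and $F(1)M^1$. The sum of the three identities is \eqref{prod}.

Now divide \eqref{prod} by $\delta$ and integrate over $[0,t]$, $t\le T$. We have $|F''|\le Cb$ and, by \eqref{elem},
\begin{gather*}
 0\le\zeta\le C\big(|Y^n|^{r-1}w^n+(w^n)^r\big),\\
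 |\Psi(Y^n)|+|\nabla_\delta\Psi(Y^n)|\le C\big(|Y^n|^{r-1}b+\delta^{r-1}b^r\big).
\end{gather*}
So the $\dd t$ term tends to $0$ in $L^1(P)$, by \eqref{key}. The two boundary terms are at most $C(1-\|z_T^n\|_1)\sup_{t\le T}\|Y_t^n\|_2$ in absolute value. This tends to $0$ in probability, by \eqref{little} and \eqref{L2a}. Therefore, in probability,
\begin{equation}\label{limit}
 \m(z_t^nA_nY_t^n)-\m(z_0^nA_ny_n)-\int_0^t\m(z_s^nA_nQ\dd W_s)\to0 .
\end{equation}

The same computation with a fixed $\varphi\in C^2[0,1]$ in place of $F$ shows that $\sup_{t\le T}|\m(z_t^n\varphi)-\nu(\varphi)|\to0$ in probability. By \eqref{A} and the Arzel\`a--Ascoli theorem, the uniformly bounded random variables
\[
 \sup_{t\le T}\ \sup_{\|x\|_2\le1}\big|\m(z_t^nA_nx)-\ell(x)\big|
\]
tend to $0$ in probability. Hence the stochastic integral in \eqref{limit} tends to $\ell(QW_t)$, and we obtain $\ell(Y_t^n-y_n-QW_t)\to0$ in probability.

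Finally, $\|Y_t^n-Y_t\|_H\le\|y_n-y\|_H\to0$ and $\EE\|Y_t^n\|_2^2\le C$. Since $\ell$ is a limit in $(L^2)'$ of functionals which are continuous on $H$, it follows that $\ell(Y_t^n)\to\ell(Y_t)$ in probability, also for $t=0$. As $T$ is arbitrary, \eqref{blind} holds with $\mathbb K=L^2$. Lemma \ref{rigid} gives $\ell(U_*)=0$, a contradiction. This proves \eqref{claim} and Theorem \ref{T2}.\qed

\section{Proof of the lower bounds}

In this section the assumptions of Theorem \ref{T3} are in force.

\paragraph{a)} Proof of Theorem \ref{T3}(1).
Let $0\le g\in L^{r+1}$ and $X=X(U)$. Put $\psi(t)=(1+(r-1)t)^{-1/(r-1)}$, so that $\psi'=-\psi^r$. Fix $T$ and a path of $B$, let $B^*=\max_{[0,T]}B$, and set
\[
 w_t=\psi(t)U-X_t-(B^*-B_t)g,\qquad t\le T .
\]
Then $w_0=-B^*g\in\sC$ and $\partial_tGw=\Psi(X)-\Psi(\psi U)$. On $\{w>0\}$ we have $X<\psi U$, so Lemma \ref{max}(1) gives $w_T\in\sC$. Since $\EE(B^*-B_T)\le\sqrt T$, we obtain
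\begin{equation}\label{low}
 \EE\,GX_t(U)\ge\psi(t)V-\sqrt t\,Gg,\qquad t>0 .
\end{equation}
By the symmetry $(X,B)\mapsto(-X,-B)$, both $X_t(0)$ and $\mu$ have mean zero. If \eqref{N} fails, then $\operatorname{ess\,inf}Gg/V=0$. So \eqref{low} gives
\[
 \operatorname{ess\,sup}\,V^{-1}\EE|GX_t(U)-GX_t(0)|\ge\psi(t),
\]
and \eqref{point} fails. Sufficiency is part of Theorem \ref{T1}.

\paragraph{b)} Two auxiliary bounds.
Let $0\le g\in L^{r+1}$. Taking linear functions $F$ in the definition of $\sW$ and using \eqref{low}, we get
\begin{equation}\label{low2}
 \sW(t)\ge\|\EE X_t(U)\|_H\ge\sqrt{\lambda_1}\,\big\|\big(\psi(t)V-\sqrt t\,Gg\big)^+\big\|_2 .
\end{equation}
Next, for $L=\Delta$ on any bounded open set $D$,
\begin{equation}\label{Vlow}
 V(\xi)\ge c(d,r)\,\dist(\xi,\partial D)^{k_*}.
\end{equation}
Indeed, $V$ is continuous and positive in $D$, by interior regularity and the strong maximum principle. Let $O\subset D$ be a closed ball of radius $s$ centred at $\xi$. Let $l>0$ be the minimum of $V$ on the concentric ball $O'$ of radius $s/2$. Then $-\Delta V\ge l^{1/r}1_{O'}$, and the maximum principle on $O$ gives $l\ge c(d)s^2l^{1/r}$. This is \eqref{Vlow}.

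\paragraph{c)} Proof of Theorem \ref{T3}(2).
Let $D$ be the unit ball, and consider the wedge
\[
 D_k=\{\xi\in D:0<\arg(\xi_1+\mathrm i\xi_2)<\pi/k\}.
\]
Denote the objects attached to $D_k$ by $G_k,V_k,U_k$. Successive odd reflections extend functions from $D_k$ to $D$. This extension commutes with $\Psi$ and with the Green operators, preserves the norm of $H$, and maps $g|_{D_k}$ to $g$. So it maps solutions on $D_k$ to solutions on $D$. The invariant measure for $D$ has mean zero, and $g\ge0$ on $D_k$. Hence the second inequality in \eqref{low2}, applied on $D_k$, gives
\[
 \sW(t)\ge c\,\big\|\big(\psi(t)V_k-\sqrt t\,G_kg\big)^+\big\|_{L^2(D_k)} .
\]
Since $g$ is a homogeneous harmonic polynomial of degree $k$,
\[
 G_kg=\frac{(1-|\xi|^2)\,g}{4k+2d}\le|\xi|^k .
\]
By \eqref{Vlow}, for $\varrho\le1/2$ the set $D_k\cap\{|\xi|<\varrho\}$ contains a ball of radius $c\varrho$ on which $V_k\ge2c_1\varrho^{k_*}$. Here $c,c_1>0$ do not depend on $\varrho$. For large $t$ define $\varrho$ by $\varrho^{k-k_*}=c_1\psi(t)/\sqrt t$. On this ball $\psi(t)V_k-\sqrt t\,G_kg\ge c_1\psi(t)\varrho^{k_*}$. Therefore
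\[
 \sW(t)\ge c\,\psi(t)\varrho^{k_*+d/2}\ge c\,t^{-\frac1{r-1}-\alpha_k}.
\]

\paragraph{d)} Proof of Theorem \ref{T3}(3).
Remove from the cube $(0,1)^d$ the walls $\{\xi_1=2^{-n}\}$, $n\ge1$, leaving an open hole of radius $a_n\in(0,1/4)$ at the centre of the $n$-th wall. The resulting set $D$ is open and connected, has measure $1$, and satisfies $\lambda_1\ge1$. Fix a non-zero $g\in C_c^\infty(D)$ with $0\le g\le1$ and support in $\{\xi_1>1/2\}$. Then $h:=Gg$ satisfies $0\le h\le1$.

Let $O_n=D\cap\{\xi_1<2^{-n}\}$. By \eqref{Vlow}, $\|V\|_{L^2(O_n)}\ge2v_n$, where $v_n>0$ does not depend on the holes. Since $d\ge2$, points have zero capacity. So there are Lipschitz functions $\chi\ge0$ on $\R^d$, equal to $1$ near the $n$-th hole, with $\|\chi\|_{H^1(\R^d)}\to0$ as $a_n\to0$. Testing $-\Delta h=g$ with $(h-\chi)^+1_{O_n}\in H_0^1(D)$ gives
\[
 \|\nabla(h-\chi)^+\|_{L^2(O_n)}\le\|\nabla\chi\|_{L^2(\R^d)} .
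\]
By Poincar\'e's inequality, $\|h\|_{L^2(O_n)}\to0$ as $a_n\to0$, uniformly in the other radii.

Choose $t_n\uparrow\infty$ such that $\vv(t)t^{-1/(r-1)}\le v_n\psi(t)$ for $t\ge t_n$. Then choose $a_n$ so small that $\sqrt t\,\|h\|_{L^2(O_n)}\le v_n\psi(t)$ for $t\le t_{n+1}$. For $t\in[t_n,t_{n+1}]$, \eqref{low2} yields
\[
 \sW(t)\ge\psi(t)\|V\|_{L^2(O_n)}-\sqrt t\,\|h\|_{L^2(O_n)}\ge v_n\psi(t)\ge\vv(t)\,t^{-1/(r-1)} .
\]
This completes the proof of Theorem \ref{T3}.\qed

\end{document}
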